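\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newcommand{\IC}{\mathbb C}\newcommand{\IN}{\mathbb N}
\newcommand{\CD}{\mathcal D}\newcommand{\CH}{\mathcal H}\newcommand{\CK}{\mathcal K}
\newcommand{\CS}{\mathcal S}\newcommand{\CT}{\mathcal T}\newcommand{\CU}{\mathcal U}
\newcommand{\CZ}{\mathcal Z}
\newcommand{\id}{\operatorname{id}}\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Hom}{\operatorname{Hom}}\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Tr}{\operatorname{Tr}}\newcommand{\eps}{\varepsilon}
\newcommand{\cstar}{$\mathrm C^*$}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{theoreme}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{nota}[theorem]{Notation}
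\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*}

\title{Strongly self-absorbing Bernoulli shifts and their classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a countable group $G$ act on a countable set $X$, and let $\CD$ be a strongly self-absorbing \cstar-algebra. We show that the shift on $\CD^{\otimes X}$ is strongly self-absorbing if and only if $G\curvearrowright X$ is extensively amenable. This answers a question of Szab\'o. For the Jiang--Su algebra, we classify these shifts up to cocycle conjugacy by the weak equivalence class of the Koopman representation. We also show that a cocycle action on a separable \cstar-algebra absorbs such a shift precisely when its central sequence algebra contains a certain equivariant free semicircular system. Neither the groups nor the \cstar-dynamical systems are assumed to be amenable. For amenable groups, we deduce a version of Ocneanu's model action splitting theorem for unital nuclear \cstar-algebras that need not be simple.
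\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}
\noindent
The classification of group actions on operator algebras usually begins with a model action, and with a theorem saying which actions contain it as a tensor factor. Ocneanu \cite{Oc} proved that a centrally free action of a countable amenable group on a McDuff factor splits off the model action on the hyperfinite $\mathrm{II}_1$-factor, for which one may take the Bernoulli shift. Szab\'o \cite{Sz1} introduced strongly self-absorbing actions as the \cstar-algebraic counterpart of such models, and characterized their absorption in terms of central sequences. He asked \cite[5.5]{Sz1} when the most natural candidates have this property: given a countable $G$-set $X$ and a strongly self-absorbing \cstar-algebra $\CD$, when is the shift on $\CD^{\otimes X}$ strongly self-absorbing?

Under amenability assumptions, a great deal is now known. Bernoulli shifts of amenable groups on $\mathcal O_\infty$ were identified in \cite{Sz2}, and Gabe--Szab\'o \cite{GS} classified amenable outer actions on Kirchberg algebras. In the stably finite case, a class of elementary amenable groups was treated in \cite{Sz3}. Very recently, after equivariant $\CZ$-stability had been established in \cite{OAI,Ga1}, Gardella \cite{Ga2} classified amenable, strongly outer actions of Haagerup groups on unital, stably finite, classifiable \cstar-algebras. He also showed that they absorb the shift on $\CZ^{\otimes G}$.

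These theorems concern amenable actions on simple nuclear algebras. The shift on $\CD^{\otimes X}$ has an invariant state, so it is an amenable action only if $G$ is amenable. For non-amenable groups, the known results mostly serve to tell actions apart. For instance, Gardella--Lupini \cite{GL} used Koopman representations to distinguish uncountably many generalized Bernoulli shifts up to cocycle conjugacy.

In this paper we treat arbitrary countable groups. The answer to Szab\'o's question turns out to be a property that arose in Juschenko--Monod's construction of finitely generated simple amenable groups \cite{JM,JMMS}.

\begin{theoreme}[cf.~\ref{main-ssa}]
Let $\CD$ be any strongly self-absorbing \cstar-algebra. The shift $G\curvearrowright\CD^{\otimes X}$ is strongly self-absorbing if and only if $G\curvearrowright X$ is extensively amenable.
\end{theoreme}

The UCT is not assumed. For the Jiang--Su algebra $\CZ$, we go on to classify these actions and to characterize their absorption. Let $\beta^X$ denote the shift on $\CZ^{\otimes X}$.

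\begin{theoreme}[cf.~\ref{classification}]
Let $X$ and $Y$ be extensively amenable $G$-sets. Then $\beta^X$ and $\beta^Y$ are cocycle conjugate if and only if the representations $\bigoplus_{n\ge0}\ell^2(X^n)$ and $\bigoplus_{n\ge0}\ell^2(Y^n)$ are weakly equivalent.
\end{theoreme}

\begin{theoreme}[cf.~\ref{absorption}]
Let $X$ be extensively amenable. A cocycle action on a separable \cstar-algebra $A$ absorbs $\beta^X$ if and only if $F_\infty(A)$ contains a free semicircular system that is indexed equivariantly by $\IN\times\bigsqcup_{n\geq0}X^n$.
\end{theoreme}

The last condition is a stably finite analogue of the isometric shift-absorption of \cite{GS}, with isometries replaced by their real parts. For amenable groups it leads to the following form of Ocneanu's theorem, in which nothing is assumed about ideals or traces.

\begin{theoreme}[cf.~\ref{ocneanu}]
An action of a countable amenable group $G$ on a separable, unital, nuclear \cstar-algebra absorbs $\beta^G$ if and only if it is equivariantly $\CZ$-stable and centrally free in the sense of \ref{cfree}.
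\end{theoreme}

The paper is arranged as follows. The first section fixes terminology.

In the second section, we construct equivariant semicircular systems in the sequence algebra of $\CZ^{\otimes X}$. Their purpose is to turn almost invariant vectors of a Hilbert space into operators that are almost invariant in norm. This replaces averaging over F{\o}lner sets. We build on Ozawa's embedding of a semicircular system into the ultrapower of $\CZ$ \cite{Oz1}, and on his use of Toeplitz relations in \cite{Oz2}.

In the third section, we prove the first theorem. The main point is that, for the relevant automorphisms, the obstruction to being approximately $G$-inner is additive, and so vanishes on commutators.

In the fourth section, we conversely embed $\CZ^{\otimes X}$ into the sequence algebra of a semicircular system. We first do so tracially and then lift, a strategy due to Matui--Sato \cite{MS} and Schafhauser \cite{Sc}. Our lift is given by an explicit formula, and no form of the Baum--Connes conjecture is needed.

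The fifth section derives the remaining theorems, and the sixth contains examples.

\section{Preliminaries}

\begin{nota}
The following conventions are used throughout.
\begin{itemize}[leftmargin=*]
\item $G$ is a countable discrete group, and $X,Y$ are non-empty countable $G$-sets. The set of finite subsets of $X$ is $P_f(X)$.
\item Actions are often written $a\mapsto g\cdot a$, and $A^G$ is the fixed point algebra.
\item Homomorphisms are $*$-preserving and tensor products are minimal. Inner products are linear in the second variable.
\item Strongly self-absorbing \cstar-algebras are different from $\IC$. They are nuclear and $\CZ$-stable \cite{TW,Wi}.
\item For unital $B$, the algebra $B^{\otimes X}$ carries the shift action. For $b\in B$ and $F\in P_f(X)$, the elementary tensor $b^{\otimes F}$ has entry $b$ on $F$ and $1$ elsewhere. A unital homomorphism $\phi$ induces an equivariant homomorphism $\phi^{\otimes X}$, which depends point-norm continuously on $\phi$.
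\item We abbreviate $E=\CZ^{\otimes X}$, with action $\beta^X$ and unique trace $\tau$.
\item $A_\infty$ is the sequence algebra, $A_\omega$ is a norm ultrapower, and $F_\infty(A)=(A_\infty\cap A')/\operatorname{Ann}(A,A_\infty)$.
\end{itemize}
\end{nota}

Two unital equivariant homomorphisms from a separable algebra into $B$ are \emph{approximately $G$-unitarily equivalent} if they are conjugate by a unitary in $(B_\infty)^G$. An action on a separable unital algebra $D$ has \emph{approximately $G$-inner half-flip} if the two factor embeddings $D\to D\otimes D$ are equivalent in this sense. It is \emph{strongly self-absorbing} if the first factor embedding is equivalent to an isomorphism. It is \emph{semi-strongly self-absorbing} if it is strongly cocycle conjugate to a strongly self-absorbing action. We say that $\alpha$ \emph{absorbs} $\gamma$ if $\alpha$ is cocycle conjugate to $\alpha\otimes\gamma$, and that $\alpha$ is \emph{equivariantly $\CZ$-stable} if it absorbs $\id_\CZ$.

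\begin{theorem}[see {\cite[3.3, 3.6, 3.7, 4.6]{Sz1}}]\label{szabo}\leavevmode
\begin{enumerate}
\item If an action has approximately $G$-inner half-flip, then its infinite tensor power is strongly self-absorbing. Semi-strongly self-absorbing actions have approximately $G$-inner half-flip.
\item Let $\gamma:G\curvearrowright\CD$ be strongly self-absorbing. A cocycle action on a separable \cstar-algebra $A$ absorbs $\gamma$ if and only if there is a unital equivariant homomorphism $\CD\to F_\infty(A)$. In this case the absorption holds up to strong cocycle conjugacy.
\item If $\CD$ is a strongly self-absorbing \cstar-algebra, there are $u_n\in\CU_0(\CD\otimes\CD)$ with $u_n(a\otimes1)u_n^*\to1\otimes a$ for all $a\in\CD$.
\end{enumerate}
\end{theorem}

\begin{nota}
Let $P,Q$ be unital \cstar-algebras with $G$-actions, with $P$ separable. We write $P\preceq Q$ if there is a unital equivariant homomorphism $P\to Q_\infty$. This amounts to the approximate solvability of countably many relations in $Q$. The usual diagonal sequence argument therefore shows that $\preceq$ is transitive, and that $P\preceq Q_\infty$ or $P\preceq Q_\omega$ implies $P\preceq Q$. It also shows that, for separable $A$, the relation $P\preceq F_\infty(A)$ yields a unital equivariant homomorphism $P\to F_\infty(A)$.
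\end{nota}

\begin{defi}[see {\cite[1.1]{JMMS}}]\label{ea}
The $G$-set $X$ is \emph{extensively amenable} if there is a $G$-invariant mean on $P_f(X)$ that gives full weight to $\{F: x\in F\}$ for every $x\in X$.

In this case, Day's convexity argument provides finitely supported, non-negative unit vectors $\xi_n\in\ell^2(P_f(X))$ with two properties. First, $\|g\xi_n-\xi_n\|\to0$ for all $g\in G$. Second, each $x\in X$ belongs to all sets in $\supp\xi_n$ once $n$ is large. We may assume $\xi_n(\emptyset)=0$, and we reserve the symbol $\xi_n$ for such a sequence.
\end{defi}

\begin{nota}[cf.~\cite{VDN}]\label{semicircular}
For a countable $G$-set $I$, let $\CT_I$ be the universal \cstar-algebra generated by isometries $\ell_i$, $i\in I$, with orthogonal ranges, and let $g\cdot\ell_i=\ell_{gi}$. It is nuclear and acts faithfully on the full Fock space. Put $s_i=\ell_i+\ell_i^*$ and $\CS_I=\mathrm C^*(1,s_i:i\in I)$. This algebra is exact, and the vacuum state is a faithful trace $\tau$ on it. For $\zeta\in\ell^2(I)$, set
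\[
\ell(\zeta)=\sum_i\zeta(i)\ell_i,\qquad s(\zeta)=\ell(\zeta)+\ell(\bar\zeta)^*\in\CS_I.
\]
In $\CT_{I\sqcup I'}$ one has
\begin{equation}\label{toeplitz}
\ell(\zeta)^*a\,\ell(\eta)=\tau(a)\langle\zeta,\eta\rangle\qquad(a\in\CS_I,\ \zeta,\eta\in\ell^2(I')).
\end{equation}
If $I$ is countably infinite with trivial action, we write $\CT$ and $\CS$. The algebra $\CS$ contains $\mathrm C^*_r(\mathbb F_\infty)$, and hence a unital copy of $\CZ$ by a result of Robert; see \cite[4.1, 4.2]{ThW}.

Finally, let $I_X=\IN\times\bigsqcup_{n\ge0}X^n$, and let $\kappa_X$ be the representation of $G$ on $\ell^2(I_X)$.
\end{nota}

\begin{rem}\label{koopman}
The Koopman representation of $\beta^X$ acts on $L^2(E)=\bigoplus_{F\in P_f(X)}K_0^{\otimes F}$, where $K_0=L^2(\CZ)\ominus\IC$. Summing over the enumerations of $F$ embeds it into $\bigoplus_n\ell^2(X^n)\otimes K_0^{\otimes n}$. Since $K_0$ is infinite-dimensional, it also contains the permutation representation on tuples of distinct points. So it is weakly equivalent to $\kappa_X$.
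\end{rem}

\begin{lemma}\label{weak}
Suppose that $I'\cong\IN\times I'$ and that $\ell^2(I)$ is weakly contained in $\ell^2(I')$. Then $\CS_I\preceq\CS_{I'}$.
\end{lemma}
\begin{proof}
There are $\zeta_{i,n}\in\ell^2(I')$ with $\langle g\zeta_{i,n},\zeta_{j,n}\rangle\to\delta_{gi,j}$. Placing real and imaginary parts on two copies of $I'$, we may assume that they are real. Then $\ell_i\mapsto[(\ell(\zeta_{i,n}))_n]$ defines an equivariant homomorphism $\CT_I\to(\CT_{I'})_\infty$, which maps $\CS_I$ into $(\CS_{I'})_\infty$.
\end{proof}

\section{Semicircular systems in Bernoulli shifts}
\noindent
Let $\Lambda$ be the $G$-set of non-zero, finitely supported functions $f:X\to\IN\cup\{0\}$, and let $\Lambda_x=\{f:f(x)\ne0\}$. Index the generators of $\CT$ by $\IN\times\IN$, and put
\[
L_f^N=N^{-1/2}\sum_{j=1}^N\bigotimes_{x\in\supp f}\ell_{f(x),j}\in\CT^{\otimes X},\qquad
t_f^N=N^{-1/2}\sum_{j=1}^N\bigotimes_{x\in\supp f}s_{f(x),j}\in\CS^{\otimes X}.
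\]
Both families are equivariant in $f$.

\begin{lemma}\label{clt}
Each $L_f^N$ is an isometry, and $\|t^N_f-L_f^N-(L_f^N)^*\|\le2^{|\supp f|}N^{-1/2}$. If $f\neq f'$ have intersecting supports, then $\|(L_f^N)^*L_{f'}^N\|\le N^{-1/2}$.
\end{lemma}
\begin{proof}
If $(V_j)_{j\le N}$ and $(W_j)_{j\le N}$ are two families of isometries, each with orthogonal ranges, then $N^{-1/2}\sum V_j$ is an isometry and $\|\sum V_jW_j^*\|\le1$. Expanding $s=\ell+\ell^*$ in every tensor factor gives the first two claims.

In $(L_f^N)^*L^N_{f'}$, a common point of the supports kills all terms with $j\ne j'$. It kills all terms if $f$ and $f'$ differ there. In the remaining case the supports are different. The product is then $N^{-1}$ times a sum of the form $\sum V_j$, $\sum W_j^*$ or $\sum V_jW_j^*$.
\end{proof}

To move these elements into $E_\infty$, we need matrix models for $\CS$ that remain models after taking tensor powers. An \emph{$r$-polynomial} is an element $P$ of $\IC\langle\mathsf x_1,\mathsf x_2,\dots\rangle^{\otimes r}$. A sequence $a=(a_i)$ of self-adjoint elements in a unital \cstar-algebra $B$ yields $P(a)\in B^{\otimes r}$, where the \emph{same} sequence is inserted in each of the $r$ legs. For $r=1$ the next statement is due to Haagerup--Thorbj{\o}rnsen \cite{HT}. For independent matrices in different legs, see \cite{BC,CGV}.

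\begin{prop}\label{gue}
Let $a^{(k)}=(a_i^{(k)})_i$ be independent $k\times k$ GUE matrices whose entries have variance $1/k$. For every $r$-polynomial $P$, almost surely $\limsup_k\|P(a^{(k)})\|\le\|P(s)\|$.
\end{prop}
\begin{proof}
Suppose that $P$ involves $N$ variables. For a word $w$, let $W_w=\sum_M(-1)^{|M|}\mathsf x_{w\setminus M}$ be its Wick polynomial. Here $M$ runs through the sets of disjoint pairs of adjacent equal letters of $w$. The $W_w$ form a basis of the polynomials, and the $W_w(s)$ are orthonormal in $L^2(\CS)$.

First let $P=\sum\xi(w_1,\dots,w_r)W_{w_1}\otimes\dots\otimes W_{w_r}$, where the lengths $|w_j|\le d$ are fixed. We claim that almost surely
\begin{equation}\label{haagerup}
\limsup_k\|P(a^{(k)})\|\le(d+1)^{2r}\|\xi\|_2.
\end{equation}
Granting this, any $P$ of degree at most $d$ in each leg satisfies $\limsup_k\|P(a^{(k)})\|\le(d+1)^{3r}\|P(s)\|$. Applying this to $(P^*P)^m$, taking roots and letting $m\to\infty$ proves the proposition.

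\emph{Step 1: The moment expansion.} The product $(P^*P)^p$ has $2p$ factors and at most $L=2pdr$ letter positions. The positions on each leg are linearly ordered. Those belonging to one factor and one leg form a \emph{segment}. Wick's formula gives
\begin{equation}\label{wick}
\mathbb E\Tr\big((P^*P)^p(a^{(k)})\big)=\sum_\pi k^{f(\pi)-e(\pi)}\,\xi[\pi].
\end{equation}
Here $\pi$ is a pairing of all positions, $e(\pi)$ is its number of pairs, and $\xi[\pi]$ is the contraction of the $2p$ coefficient tensors along $\pi$. The number $f(\pi)$ counts faces, defined as follows. A \emph{corner} is a pair $(t,t^+)$ of cyclically consecutive positions on a leg. Faces are the cycles of the permutation $(t,t^+)\mapsto(\pi(t^+),\pi(t^+)^+)$, and an empty leg counts as a face of length zero.

Deleting a pair of adjacent positions does not change $f-e$. By inclusion--exclusion, the signs in $W_w$ therefore remove precisely those $\pi$ that pair two adjacent positions of a segment. The sum in \eqref{wick} is over the remaining pairings.

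Let $m(\pi)$ be the number of pairs whose ends lie in the same factor. Contracting one such pair increases the $\ell^2$-norm of a tensor by a factor of at most $\sqrt N$. Contracting two different tensors along all their common indices is submultiplicative, by Cauchy--Schwarz. Hence $|\xi[\pi]|\le N^{m(\pi)/2}\|\xi\|_2^{2p}$.

\emph{Step 2: The structure of a pairing.} Put $h=e(\pi)-f(\pi)+r$. Repeatedly delete pairs that are adjacent in the linear order of a leg, and call what remains the \emph{core}. The left end of a deleted pair is followed either by its partner or by another left end. So the left ends form a final part of each segment, and likewise the right ends form an initial part. These parts determine the deleted pairs by bracket matching. Thus there are at most $(d+1)^{4pr}$ possibilities for the deleted pairs, and none of them contributes to $m(\pi)$.

Call a face of the core \emph{special} if it is an empty leg or contains a corner from the last to the first position of a leg. There are at most $r$ special faces, and all other faces have length at least two. Call a face \emph{regular} if it is non-special and has length two. We have
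\[
\sum_{\text{faces}}(\text{length}-2)=2(h-r).
\]
It follows that $h\ge0$ and that at most $2h$ non-special faces are irregular. So the irregular faces have total length at most $2(h-r)+2(r+2h)=6h$. Their corners cut the core into at most $6h$ intervals.

At a corner $(t,t^+)$ of a regular face, $\pi(t^+)$ immediately precedes $\pi(t)$ in the core. So $\pi$ maps each interval onto an interval and reverses its order. The core pairing is thus determined by the first points of the intervals and their partners, which leaves at most $(L+1)^{12h}$ possibilities. Moreover, as $t$ increases in an interval, the factor containing $t$ moves weakly to the right, while the factor containing $\pi(t)$ moves weakly to the left. They can therefore agree for at most $d$ values of $t$, and $m(\pi)\le3hd$.

\emph{Step 3.} We conclude that \eqref{wick} is at most
\[
k^r\big((d+1)^{2r}\|\xi\|_2\big)^{2p}\sum_{h\ge0}\Big(\frac{(L+1)^{12}N^{3d/2}}k\Big)^h.
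\]
For $p=\lceil\log^2k\rceil$ and large $k$, the sum is at most $2$. Markov's inequality and the Borel--Cantelli lemma give \eqref{haagerup}.
\end{proof}

\begin{prop}[cf.~{\cite[4.1]{Oz1}} for $|X|=1$]\label{StoZ}
One has $\CS^{\otimes X}\preceq\CZ^{\otimes X}$.
\end{prop}
\begin{proof}
It suffices to find self-adjoint $z_i^{(n)}\in\CZ$ with $\limsup_n\|P(z^{(n)})\|\le\|P(s)\|$ for all $r$ and all $r$-polynomials $P$. Fix matrices $a^{(k)}_{i,j}$ for which \ref{gue} holds for all polynomials with coefficients in $\mathbb Q[i]$, and hence for all polynomials.

For coprime $k,l$, the dimension drop algebra
\[
\{z\in C([0,1],M_k\otimes M_l): z(0)\in M_k\otimes1,\ z(1)\in1\otimes M_l\}
\]
embeds unitally into $\CZ$ \cite{JS}. Consider the elements $t^N_{(i,0)},t^N_{(i,i)},t^N_{(0,i)}\in\CS\otimes\CS$ defined above for a two-point set, and put
\[
y_i^N(\lambda)=\sin(\pi\lambda)\,t^N_{(i,i)}+|\cos(\pi\lambda)|\cdot
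\begin{cases}t^N_{(i,0)},&0\le\lambda\le\frac12,\\ t^N_{(0,i)},&\frac12\le\lambda\le1.\end{cases}
\]
Substituting $a^{(k)}$ for $s$ in the first factor and $a^{(l)}$ in the second, we get elements $z_i$ of the dimension drop algebra.

Consider the norm of $P(z)$ at a point $(\lambda_1,\dots,\lambda_r)$. As $l\to\infty$, its upper limit is at most the corresponding norm in $M_k^{\otimes r}\otimes\CS^{\otimes r}$, since homomorphisms are completely contractive. As $k\to\infty$, the upper limit of the latter is at most the corresponding norm in $\CS^{\otimes2r}$, since $\CS^{\otimes r}$ is exact.

By \ref{clt}, for each $\lambda$ there is a unital homomorphism $\CT\to(\CT\otimes\CT)_\infty$ with $s_i\mapsto[(y^N_i(\lambda))_N]$. As $\CT$ is nuclear, the homomorphisms for $\lambda_1,\dots,\lambda_r$ combine to a homomorphism $\CT^{\otimes r}\to(\CT^{\otimes2r})_\infty$. So the upper limit as $N\to\infty$ is at most $\|P(s)\|$.

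The norms and Lipschitz constants of the $z_i$ stay bounded in this iterated limit. Hence the estimate is uniform on $[0,1]^r$, and a diagonal choice of $(N,k,l)$ completes the proof.
\end{proof}

Combining \ref{clt} and \ref{StoZ} with the universal property of $\CT_{\Lambda_x}$ and a diagonal argument, we obtain:

\begin{cor}\label{family}
There are self-adjoint $t_f\in E_\infty$, $f\in\Lambda$, with $g\cdot t_f=t_{gf}$, such that for every $x\in X$ the assignment $s_f\mapsto t_f$ defines a unital homomorphism $\CS_{\Lambda_x}\to E_\infty$.
\end{cor}

Freeness is available only for functions whose supports meet. This is why extensive amenability, rather than amenability of $G\curvearrowright X$, enters below.

\begin{prop}\label{SinE}
If $X$ is extensively amenable, then $\CS_{I_X}\preceq E$.
\end{prop}
\begin{proof}
Fix $x\in X$. For $i=(m,(x_1,\dots,x_r))\in I_X$ and non-empty $F\in P_f(X)$, let $f(i,F)\in\Lambda$ be the function with support $F$ whose value at $y\in F$ is the number of $(m,r,\{j:x_j=y\})$ in a fixed enumeration of all such triples. The map $(i,F)\mapsto f(i,F)$ is equivariant. It is injective on the pairs with $x_1,\dots,x_r\in F$.

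Given finitely many $i\in I_X$ and $g\in G$, the real vectors $\zeta_{i,n}=\sum_F\xi_n(F)\delta_{f(i,F)}$ are thus orthonormal for large $n$. They and their translates $g\zeta_{i,n}$ then lie in $\ell^2(\Lambda_x)$, and $\|g\zeta_{i,n}-\zeta_{gi,n}\|=\|g\xi_n-\xi_n\|$. By \ref{family}, the elements $\sum_F\xi_n(F)t_{f(i,F)}$ are homomorphic images of a semicircular system, and are equivariant up to an error of $2\|g\xi_n-\xi_n\|$. A diagonal argument finishes the proof.
\end{proof}

For a unitary $u\in B$, write $\theta_u=\Ad(u)^{\otimes X}$. Let $c_j=(s_{2j-1}+is_{2j})/\sqrt2\in\CS$ be the standard circular elements. We have $c_j=\ell_j^++(\ell_j^-)^*$, where the $\ell_j^\pm=(\ell_{2j-1}\pm i\ell_{2j})/\sqrt2$ are isometries with orthogonal ranges.

\begin{prop}\label{twisted}
Let $X$ be extensively amenable. Let $B$ be separable, unital, nuclear and $\CZ$-stable, and put $A=B^{\otimes X}$. For any sequence $u_j\in\CU(B)$, there is a unital homomorphism $\Psi:\CS\to(A_\infty)^G$ with
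\[
\Psi(c_j)\,a=\theta_{u_j}(a)\,\Psi(c_j)\qquad(a\in A,\ j\in\IN).
\]
\end{prop}
\begin{proof}
There are unital homomorphisms $\CZ\otimes B\to B$ that converge to the identity on $1\otimes B$ \cite{TW}. Their tensor powers define an equivariant homomorphism $(E\otimes A)_\infty\to A_\infty$ that is the identity on $A$. Fix $x\in X$. Since $A$ is nuclear, \ref{family} gives a homomorphism $\CS_{\Lambda_x}\otimes A\to(E\otimes A)_\infty$. Let $\Xi:\CS_{\Lambda_x}\otimes A\to A_\infty$ be the composition.

Put $\epsilon^\pm_{j,F}=(\delta_{(2j-1)1_F}\pm i\delta_{2j\,1_F})/\sqrt2$. For a real, finitely supported function $\xi$ on the finite sets containing $x$, define
\[
L_j^\pm(\xi)=\sum_F\xi(F)\,\ell(\epsilon^\pm_{j,F})\otimes(u_j^{\pm1})^{\otimes F},
\]
\[
C_j(\xi)=L_j^+(\xi)+L_j^-(\xi)^*=\sum_F\xi(F)\,s(\epsilon^+_{j,F})\otimes u_j^{\otimes F}.
\]
If $\|\xi\|=1$, the $L_j^\pm(\xi)$ are isometries with orthogonal ranges. So $c_j\mapsto\Xi(C_j(\xi_n))$ defines a unital homomorphism $\Psi_n:\CS\to A_\infty$ for large $n$. In general we have $\|C_j(\xi)\|\le2\|\xi\|$.

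For fixed $g$ and large $n$ we have $g\cdot\Psi_n(c_j)=\Xi(C_j(g\xi_n))$, which lies within $2\|g\xi_n-\xi_n\|$ of $\Psi_n(c_j)$. The intertwining relation holds exactly for $\Psi_n$ if $a$ is supported on points common to all sets in $\supp\xi_n$. Now apply a diagonal argument.
\end{proof}

\section{Strongly self-absorbing Bernoulli shifts}
\noindent
In \ref{dominate}--\ref{commute}, let $X$, $B$ and $A$ be as in \ref{twisted}. For unital equivariant homomorphisms $\phi:A\to M_n(A)$ and $\psi:A\to M_m(A)$, set
\[
\Hom(\phi,\psi)=\{y\in M_{m,n}((A_\infty)^G): y\phi(a)=\psi(a)y\text{ for all }a\in A\}.
\]
We write $\phi\sim\psi$ if this space contains a unitary.

\begin{lemma}\label{dominate}
For every $u\in\CU(B)$, both $\Hom(\id,\theta_u\oplus\theta_u)$ and $\Hom(\theta_u,\id\oplus\id)$ contain isometries.
\end{lemma}
\begin{proof}
The column with entries $\ell_1^+,\ell_2^+$ is $\sqrt2$ times an isometry. The column with entries $(\ell^-_1)^*,(\ell^-_2)^*$ is a contraction. So the column with entries $c_1,c_2$ is bounded below, and similarly for $c_1^*,c_2^*$. Apply \ref{twisted} with $u_1=u_2=u$ and take polar parts.
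\end{proof}

The proof of the next lemma starts with the familiar fact that homotopic maps become approximately equivalent after adding many maps along the homotopy. We then compress all the added summands into a single one.

\begin{lemma}\label{additive}
For $u\in\CU_0(B)$ and $w\in\CU(B)$, one has
\[
\theta_w\oplus\theta_u\oplus\id\ \sim\ \id\oplus\,\theta_w\theta_u\oplus\id .
\]
\end{lemma}
\begin{proof}
Fix a finite set $\mathcal F\subset A$ and $\eps>0$. Along a path from $1$ to $u$, choose automorphisms $\phi_0=\id,\phi_1,\dots,\phi_N=\theta_u$ of the form $\theta_{u'}$ with $\|\phi_j(a)-\phi_{j+1}(a)\|\le\eps$ for $a\in\mathcal F$. Let $\psi_2,\dots,\psi_{2N-1}$ list the maps $\theta_w\phi_j$ and $\phi_j$ for $0<j<N$.

\emph{Step 1.} We find a contraction $v\in\Hom(\id,\theta_w)$, a positive contraction $e\in\Hom(\id,\id)$ and elements $z_j\in\Hom(\psi_j,\id)$ such that
\begin{equation}\label{small}
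eb=b\ \text{ for }\ b=2-v^*v-vv^*,\qquad z_j^*z_k=\delta_{jk}e^2.
\end{equation}
In $\CS$, put
\[
v_n=c_1\max(c_1^*c_1,\tfrac1n)^{-1/2},\quad b_n=2-v_n^*v_n-v_nv_n^*,\quad e_n=\min(nb_n,1).
\]
Then $\|e_nb_n-b_n\|\le1/n$. The distribution of $c_1^*c_1$ has no atom at $0$, so the support of $b_n$ has trace tending to $0$. For $j\geq2$, \eqref{toeplitz} gives
\[
\|c_j^*e_n-\ell_j^-e_n\|^2=\|(\ell_j^+)^*e_n^2\ell_j^+\|=\tau(e_n^2)\to0.
\]
So $v_n$, $e_n$ and $c_j^*e_n$ satisfy \eqref{small} in the limit. Apply $\Psi$ from \ref{twisted}, with $u_1=w$ and $\theta_{u_j}=\psi_j$, and then a diagonal argument.

\emph{Step 2.} The elements $d=(1-v^*v)^{1/2}$ and $d'=(1-vv^*)^{1/2}$ commute with $A$. The unitary
\[
R=\begin{pmatrix}v^*&d\\-d'&v\end{pmatrix}
\]
lies in $\Hom(\theta_w\phi_j\oplus\phi_j,\ \phi_j\oplus\theta_w\phi_j)$ for every $j$. It also intertwines $\theta_w\phi_j\oplus\phi_{j+1}$ with $\phi_j\oplus\theta_w\phi_{j+1}$ up to $\eps$ on $\mathcal F$.

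Consider the direct sum of the upper summands $\theta_w\phi_j$, $0\le j<N$, and the lower summands $\phi_j$, $0<j\le N$. First apply $R$ to each pair (upper $j$, lower $j+1$). Then apply $R^*$ to each pair (upper $j$, lower $j$) with $0<j<N$. Write $\psi=\bigoplus_j\psi_j$. After reordering, we have obtained a unitary $U\in M_{2N}((A_\infty)^G)$ that intertwines
\[
\theta_w\oplus\theta_u\oplus\psi\quad\text{with}\quad\id\oplus\,\theta_w\theta_u\oplus\psi
\]
up to $\eps$ on $\mathcal F$.

The contraction $U_0=v^*\oplus v\oplus1_{2N-2}$ intertwines these two maps exactly. Every entry of $W=U-U_0$ is a linear combination of $d$, $d'$, $d^2$, $d'^2$, $vd=d'v$ and $v^*d'=dv^*$. By \eqref{small}, $e$ is a two-sided unit for these entries.

\emph{Step 3.} Let $z\in\Hom(\psi,\id)$ be the row of the $z_j$. Put $\hat z=1\oplus1\oplus z$ and $U_0'=v^*\oplus v\oplus1$. Then $U_0'\hat z=\hat zU_0$, $U_0'^*\hat z=\hat zU_0^*$ and $\hat z^*\hat zW=W=W\hat z^*\hat z$. For $U'=U_0'+\hat zW\hat z^*$ we get
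\[
U'^*U'=U_0'^*U_0'+\hat z(U^*U-U_0^*U_0)\hat z^*=1,
\]
and likewise $U'U'^*=1$. So $U'\in M_3((A_\infty)^G)$ is a unitary that intertwines the two maps in the statement up to $\eps$ on $\mathcal F$. A diagonal argument removes the error.
\end{proof}

\begin{prop}\label{commute}
For $u,w\in\CU_0(B)$, the automorphisms $\theta_{uw}$ and $\theta_{wu}$ are approximately $G$-unitarily equivalent.
\end{prop}
\begin{proof}
Let $\phi=\theta_{uw}\oplus\theta_{wu}\oplus\id$, and let $p_1,p_2,p_3$ be the diagonal projections of the \cstar-algebra $C=\Hom(\phi,\phi)$. They are full by \ref{dominate}. Applying \ref{additive} in both orders gives $[p_1]=[p_2]$ in $K_0(C)$. Both facts already hold in some separable unital subalgebra $C_1\subset C$.

By \ref{twisted} with all $u_j=1$, there is a unital copy of $\CZ\subset\CS$ in $(A_\infty\cap A')^G$. After reindexing, it commutes with all matrix entries of $C_1$. So the inclusion of $C_1$ extends to a homomorphism $C_1\otimes\CZ\to C$. By Jiang's theorem \cite[Theorem 1(a)]{Ji}, full projections with the same $K_0$-class in a unital $\CZ$-stable \cstar-algebra are equivalent. Hence $p_1$ and $p_2$ are equivalent in $C$, which means that $\theta_{uw}\sim\theta_{wu}$.
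\end{proof}

\begin{theorem}\label{main-ssa}
Let $G$ be a countable group, $X$ a countable $G$-set and $\CD$ a strongly self-absorbing \cstar-algebra. The following are equivalent:
\begin{enumerate}
\item The shift $G\curvearrowright\CD^{\otimes X}$ is strongly self-absorbing.
\item It is semi-strongly self-absorbing.
\item It has approximately $G$-inner half-flip.
\item $X$ is extensively amenable.
\end{enumerate}
\end{theorem}
\begin{proof}
Since $\CD\cong\CD^{\otimes\infty}$, the shift is conjugate to its infinite tensor power. So (i)--(iii) are equivalent by \ref{szabo}(i).

(iv)$\Rightarrow$(iii): Take $u_n$ as in \ref{szabo}(iii). In $B=\CD^{\otimes3}$, let $u'_n$ be the copy of $u_n$ in the factors $1,2$, and $u''_n$ the copy in the factors $1,3$. Restricted to the first factor, $\Ad(u_n''u'_n)$ converges to the second factor embedding, and $\Ad(u_n'u''_n)$ converges to the third. By \ref{commute}, the second and third factor embeddings $\CD^{\otimes X}\to B^{\otimes X}$ are therefore approximately $G$-unitarily equivalent. To obtain (iii), compose with the tensor powers of unital homomorphisms $\CD^{\otimes3}\to\CD^{\otimes2}$ that converge to the identity on the last two factors.

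(iii)$\Rightarrow$(iv): Choose a positive contraction $a\in\CD$ and states $\omega_0,\omega_1$ with $\omega_j(a)=j$. Let $(K,\Omega)$ be the GNS space of $\omega_0\otimes\omega_1$. Then $(\CD\otimes\CD)^{\otimes X}$ acts covariantly on
\[
(K,\Omega)^{\otimes X}=\bigoplus_{F\in P_f(X)}(K\ominus\IC\Omega)^{\otimes F}.
\]
Let $q_F$ be the projection onto the summand for $F$. By (iii), there are approximately invariant unitaries $v_n$ with $v_n^*(a\otimes1)^{\otimes\{x\}}v_n\to(1\otimes a)^{\otimes\{x\}}$ for all $x\in X$. Put $\zeta_n=v_n\Omega^{\otimes X}$ and $\mu_n(F)=\|q_F\zeta_n\|^2$. The $\mu_n$ are probability measures on $P_f(X)$, and
\[
\|g\mu_n-\mu_n\|_1\le2\|g\cdot v_n-v_n\|\to0.
\]
Since $(a\otimes1)\Omega=0$, we have $(a\otimes1)^{\otimes\{x\}}\le\sum_{F\ni x}q_F$. Hence
\[
\mu_n(\{F:x\in F\})\ge\langle\zeta_n,(a\otimes1)^{\otimes\{x\}}\zeta_n\rangle\to\omega_1(a)=1.
\]
Any cluster point of $(\mu_n)$ is a mean as in \ref{ea}.
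\end{proof}

\section{Bernoulli shifts in semicircular systems}
\noindent
We now prove the converse of \ref{SinE}. The two ingredients are a tracial embedding and an almost equivariant Fredholm module of index one.

\begin{lemma}\label{tracial}
Let $X$ be extensively amenable, and let $M$ be the tracial von Neumann algebra generated by $\CS_{I_X}$. There is a unital equivariant homomorphism $\phi$ from $E$ to the tracial ultrapower $M^\omega$.
\end{lemma}
\begin{proof}
The generators indexed by $\IN\times X^0$ are fixed, and generate a $\mathrm{II}_1$-factor $M_0$. Inside a hyperfinite subfactor of $M_0$, choose commuting unital embeddings $\iota_1,\iota_2,\dots$ of $\CZ$. Also choose increasing projections $q_t$, $t\in[0,1]$, that commute with them and have trace $t$.

Let $y=(x_1,\dots,x_r)$ be a non-empty tuple of distinct points. Let $\phi_y:E\to M_0$ be the unital completely positive map that applies $\iota_j$ at $x_j$ and the trace at all other points. Put $c_y=(s_{(1,y)}+is_{(2,y)})/\sqrt2$. Then $\phi_{gy}(g\cdot a)=\phi_y(a)$ and $g\cdot c_y=c_{gy}$, and the $c_y$ form a circular system that is free from $M_0$.

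For a finitely supported probability measure $\mu$ on such tuples, define
\[
\Theta_\mu(a)=\sum_yc_y\,q_{\mu(y)}\phi_y(a)\,c_y^*,\qquad h_\mu=\Theta_\mu(1).
\]
Then $g\cdot\Theta_\mu(a)=\Theta_{g\mu}(g\cdot a)$ and $\|\Theta_\mu(a)-\Theta_\nu(a)\|_1\le4\|a\|\,\|\mu-\nu\|_1$.

Expand $\tau(h_\mu^m)$ over the non-crossing pairings of the $2m$ circular elements. In each region containing projections, the pairing forces their indices to agree, so the region contributes $\sum_y\tau(q_{\mu(y)})=1$. Thus $\tau(h_\mu^m)$ is the $m$-th Catalan number. In particular the distribution of $h_\mu$ is independent of $\mu$, is supported on $[0,4]$ and has no atoms.

Write the row $(c_yq_{\mu(y)})_y$ in polar form as $h_\mu^{1/2}W$. Then $WW^*=1$ and $W^*W\le\bigoplus_yq_{\mu(y)}$, and comparing traces gives equality. Hence
\[
\phi_\mu(a)=W\Big(\bigoplus_yq_{\mu(y)}\phi_y(a)\Big)W^*
\]
is unital and completely positive, and $\Theta_\mu=h_\mu^{1/2}\phi_\mu(\cdot)h_\mu^{1/2}$. If $F$ is contained in all tuples of $\supp\mu$, then $\phi_\mu$ is multiplicative on $\CZ^{\otimes F}$.

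Let $\mu_n$ give mass $\xi_n(F)^2/|F|!$ to each enumeration of $F$. Then $\phi=[(\phi_{\mu_n})_n]$ is a unital homomorphism into $M^\omega$. Since $\|g\mu_n-\mu_n\|_1\to0$, the element $h=[(h_{\mu_n})_n]$ is fixed, and $h^{1/2}\phi(\cdot)h^{1/2}$ is equivariant. As $h$ has trivial kernel, $\phi$ is equivariant.
\end{proof}

The next lemma is a concrete substitute for the $KK^G$-equivalence $\IC\to E$, which is available for Haagerup groups, cf.~\cite{KN}. The use of growing weights is borrowed from Higson--Kasparov--Trout \cite{HKT}.

\begin{lemma}\label{fredholm}
There are unital covariant representations $\pi_\pm$ of $E$ on Hilbert spaces $H_\pm$, whose $G$-representations are contained in $\kappa_X$, with the following property. For every finite $S\subset G$ and $\eps>0$, there is a unitary $V:H_+\to\IC\oplus H_-$ such that $\|gV-Vg\|\le\eps$ for $g\in S$, and $V\pi_+(a)V^*-(0\oplus\pi_-(a))$ is compact for all $a\in E$.
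\end{lemma}
\begin{proof}
The inclusion $\IC\to\CZ$ is a $KK$-equivalence \cite{JS}. Represent its inverse by an unbounded cycle \cite{BJ}. This consists of a separable graded Hilbert space $K$, an even unital representation $\pi$ of $\CZ$, and an odd self-adjoint operator $D$ of index one with compact resolvent. A dense $*$-subalgebra of $\CZ$ preserves the domain of $D$ and has bounded commutators with it. After a finite rank perturbation, $\ker D$ is spanned by one even unit vector $\Omega$.

Let $H=H_+\oplus H_-$ be the graded infinite tensor product of $(K,\Omega)$ over $X$. The group permutes the factors with the usual sign rule, and $\pi^{\otimes X}=\pi_+\oplus\pi_-$ is covariant. As in \ref{koopman}, summing with signs over enumerations embeds $H$ equivariantly into $\ell^2(I_X)$.

The copies $D_x$ of $D$ anticommute. Decompose $H=\bigoplus_\nu H_\nu$ into the joint eigenspaces of the $|D_x|$. Here $\nu:X\to\operatorname{sp}|D|$ is finitely supported, and each $H_\nu$ is finite-dimensional. For any real function $w$ on $X$, the operator $D_w=\sum_xw(x)D_x$ preserves $H_\nu$ and satisfies
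\begin{equation}\label{clifford}
D_w^2|_{H_\nu}=\|w\nu\|_2^2 .
\end{equation}
Suppose that $w\ge1$ is proper. Then $D_w$ is self-adjoint on its natural domain, has compact resolvent, and has kernel $\IC\Omega^{\otimes X}$. For $a$ in the dense subalgebra, the copy of $\pi(a)$ at $x$ commutes with $\sum_{y\ne x}w(y)D_y$. So it preserves the domain of $D_w$ and has bounded commutator with $D_w$. By \cite{BJ}, the phase $\operatorname{sgn}(D_w)$ commutes with $\pi^{\otimes X}(E)$ modulo compact operators. Let $V$ send $\Omega^{\otimes X}$ to $1\in\IC$, and let it agree with $\operatorname{sgn}(D_w)$ on the orthogonal complement in $H_+$.

It remains to choose $w$. Consider the locally finite graph on $X$ with edges $\{x,gx\}$, $g\in S$. Choose base points $x_1,x_2,\dots$ of its components, and put $w(x)=2/\eps+j+\operatorname{dist}(x,x_j)$ on the $j$-th component. Then $w$ is proper, and $|gw-w|\le\eps w/2$ for $g\in S$. We have $gD_wg^{-1}=D_{gw}$. By \eqref{clifford},
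\[
\|\operatorname{sgn}(D_{gw})-\operatorname{sgn}(D_w)\|
=\sup_{\nu\neq0}\Big\|\frac{(gw)\nu}{\|(gw)\nu\|_2}-\frac{w\nu}{\|w\nu\|_2}\Big\|_2\le\eps.\qedhere
\]
\end{proof}

\begin{theorem}\label{EinS}
If $X$ is extensively amenable, then $E\preceq\CS_{I_X}$.
\end{theorem}
\begin{proof}
Let $I=I_X$, and let $I'$ be a second copy of it. Since $I\sqcup I'\cong I$, it suffices to show $E\preceq Q$ for $Q=(\CS_{I\sqcup I'})_\omega$. Represent the larger algebra $(\CT_{I\sqcup I'})_\omega$ faithfully, unitally and covariantly on a Hilbert space $\CH$. Put
\[
C=\{f\in C([0,1],E):f(0)\in\IC1\},\qquad C^\circ=\{f\in C:f(1)=0\}.
\]
For $a\in E$, let $\tilde a\in C$ be the function $t\mapsto ta$.

\emph{Step 1: Lifting the cone.} Let $J$ be the kernel of the surjection $(\CS_I)_\omega\to M^\omega$, and let $\phi$ be as in \ref{tracial}. Choose a separable, unital, invariant subalgebra $P\subset(\CS_I)_\omega$ with image $\phi(E)$. The ideal $P\cap J$ has an approximate unit that is quasicentral in $P$ and approximately invariant \cite[1.4]{Ka}; this holds for every countable group. A diagonal argument gives a fixed positive contraction $e\in J\cap P'$ that acts as a unit on $P\cap J$.

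For $k\in C_0(0,1]$ and $a\in E$, send $k\otimes a$ to $k(1-e)$ times any lift of $\phi(a)$ in $P$. After unitizing, this defines a unital equivariant homomorphism $\rho:C\to(\CS_I)_\omega$ such that $\rho(f)$ lifts $\phi(f(1))$. By \eqref{toeplitz} and uniqueness of the trace on $E$,
\begin{equation}\label{rho}
\ell(\zeta)^*\rho(f)\ell(\eta)=\tau(f(1))\langle\zeta,\eta\rangle\qquad(f\in C,\ \zeta,\eta\in\ell^2(I')).
\end{equation}
In particular $\rho(C^\circ)\ell(\zeta)=0$ for all such $\zeta$, and therefore
\begin{equation}\label{inQ}
\ell(\zeta)\rho(f)=s(\zeta)\rho(f)\in Q\qquad(f\in C^\circ).
\end{equation}

\emph{Step 2: Two representations.} The two factor embeddings $\CZ\to\CZ\otimes\CZ$ are homotopic \cite[2.2]{DW}. Taking tensor powers, we get an equivariant homotopy $\sigma_t:E\to E\otimes E$ with $\sigma_0(a)=a\otimes1$ and $\sigma_1(a)=1\otimes a$. We view it as a homomorphism $\sigma:E\to E\otimes C$. With $\pi_\pm$ from \ref{fredholm}, the maps $\Phi_\pm=(\pi_\pm\otimes\rho)\circ\sigma$ are covariant representations of $E$ on $H_\pm\otimes\CH$.

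For $V$ as in \ref{fredholm}, define operators on $(\IC\oplus H_-)\otimes\CH$ by
\[
\Phi(a)=0\oplus\Phi_-(a),\qquad\Delta(a)=(V\otimes1)\Phi_+(a)(V\otimes1)^*-\Phi(a).
\]
Let $p$ be the projection onto $\IC$. Then $\Delta(1)=p\otimes1$, and
\begin{equation}\label{leibniz}
\Delta(ab)=\Delta(a)\Delta(b)+\Phi(a)\Delta(b)+\Delta(a)\Phi(b).
\end{equation}
The completely bounded map $V\pi_+(\cdot)V^*-(0\oplus\pi_-)$ takes values in the compact operators $\CK$, and sends $1$ to $p$. Since $\sigma_1(a)=1\otimes a$, it follows that
\begin{equation}\label{compact}
\Delta(a)\in p\otimes\rho(\tilde a)+\CK\otimes\rho(C^\circ).
\end{equation}

\emph{Step 3: An isometry.} Regard $H_-$ as a subrepresentation of $\ell^2(I')$. By \eqref{rho}, the formula
\[
T:L^2(E)\otimes H_-\otimes\CH\to\CH,\qquad T(\hat a\otimes\zeta\otimes\chi)=\rho(\tilde a)\ell(\zeta)\chi
\]
defines an equivariant isometry. It satisfies $\rho(f)T=T(\pi_\tau(f(1))\otimes1\otimes1)$ for $f\in C$, where $\pi_\tau$ is the GNS representation.

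Given a unitary $u\in E\otimes E$, define an isometry $Z:H_-\otimes\CH\to\CH$ by
\[
Z\eta=T\,(\pi_\tau\otimes\Phi_-)(u)(\hat1\otimes\eta).
\]
Put $\delta(a)=\|(a\otimes1)u-u(1\otimes a)\|$. Then $\|gZ-Zg\|\le\|g\cdot u-u\|$, and
\begin{equation}\label{Z}
\rho(C^\circ)Z=0,\qquad\|\rho(\tilde a)Z-Z\Phi_-(a)\|\le\delta(a).
\end{equation}
For $\zeta\in H_-$ and $f\in C^\circ$, the operator $\chi\mapsto Z(\zeta\otimes\rho(f)\chi)$ belongs to $Q$. Indeed, approximate $(\id\otimes\sigma)(u)$ by sums of elementary tensors $a\otimes b\otimes f'$. Each of them contributes $\rho(\tilde a)\ell(\pi_-(b)\zeta)\rho(f'f)$, which lies in $Q$ by \eqref{inQ}.

\emph{Step 4: The lift.} Consider the row $\hat Z=(1\ \ Z):\CH\oplus(H_-\otimes\CH)\to\CH$, and define
\[
\psi(a)=\hat Z\Delta(a)\hat Z^*.
\]
This map is unital, linear and $*$-preserving, and has norm at most $4$. It takes values in $Q$ by \eqref{compact} and the end of Step 3. Moreover,
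\[
\|g\cdot\psi(a)-\psi(g\cdot a)\|\le6\|a\|\big(\|g\cdot u-u\|+\|gV-Vg\|\big).
\]
Write $\hat Z^*\hat Z=1+R+R^*$ with $R=\left(\begin{smallmatrix}0&Z\\0&0\end{smallmatrix}\right)$. By \eqref{compact} and \eqref{Z}, we have $\hat Z\Delta(a)R=(0\ \ \rho(\tilde a)Z)$, which is within $\delta(a)$ of $\hat Z\Phi(a)$. Taking adjoints, $R^*\Delta(b)\hat Z^*$ is within $\delta(b^*)$ of $\Phi(b)\hat Z^*$. Comparing
\[
\psi(a)\psi(b)=\hat Z\Delta(a)(1+R+R^*)\Delta(b)\hat Z^*
\]
with \eqref{leibniz}, we obtain
\[
\|\psi(a)\psi(b)-\psi(ab)\|\le3\big(\delta(a)\|b\|+\delta(b^*)\|a\|\big).
\]
By \ref{main-ssa}, $\beta^X$ has approximately $G$-inner half-flip. So $u$ can be chosen almost invariant with $\delta$ arbitrarily small on any finite set. By \ref{fredholm}, $V$ can be chosen almost equivariant. A sequence of such choices defines a unital equivariant homomorphism $E\to Q_\infty$.
\end{proof}

\section{Absorption and classification}

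\begin{theorem}\label{absorption}
Let $X$ be extensively amenable, and let $(\alpha,\mathfrak u):G\curvearrowright A$ be a cocycle action on a separable \cstar-algebra. The following are equivalent:
\begin{enumerate}
\item $(\alpha,\mathfrak u)$ is strongly cocycle conjugate to $(\alpha\otimes\beta^X,\mathfrak u\otimes1)$.
\item $(\alpha,\mathfrak u)$ is cocycle conjugate to $(\alpha\otimes\beta^X,\mathfrak u\otimes1)$.
\item There is a unital equivariant homomorphism $\CS_{I_X}\to F_\infty(A)$.
\end{enumerate}
\end{theorem}
\begin{proof}
By \ref{main-ssa} and \ref{szabo}(ii), both (i) and (ii) are equivalent to $E\preceq F_\infty(A)$. By \ref{EinS} and \ref{SinE}, we have $E\preceq\CS_{I_X}\preceq E$.
\end{proof}

\begin{theorem}\label{classification}
Let $X$ and $Y$ be extensively amenable $G$-sets. Then $\beta^Y$ absorbs $\beta^X$ if and only if $\kappa_X$ is weakly contained in $\kappa_Y$. Consequently, the following are equivalent:
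\begin{enumerate}
\item $\beta^X$ and $\beta^Y$ are strongly cocycle conjugate.
\item $\beta^X$ and $\beta^Y$ are cocycle conjugate.
\item $\kappa_X$ and $\kappa_Y$ are weakly equivalent.
\item The Koopman representations of $\beta^X$ and $\beta^Y$ are weakly equivalent.
\end{enumerate}
\end{theorem}
\begin{proof}
If $\beta^Y$ absorbs $\beta^X$, there is a unital equivariant homomorphism $\CZ^{\otimes X}\to(\CZ^{\otimes Y})_\omega$. It preserves the trace, by uniqueness. So every function $g\mapsto\tau(a^*(g\cdot a))$ with $a\in\CZ^{\otimes X}$ is a pointwise limit of such functions for $\CZ^{\otimes Y}$. By \ref{koopman}, $\kappa_X$ is weakly contained in $\kappa_Y$.

Conversely, if $\kappa_X$ is weakly contained in $\kappa_Y$, then \ref{EinS}, \ref{weak}, \ref{SinE} and \ref{main-ssa} give
\[
\CZ^{\otimes X}\preceq\CS_{I_X}\preceq\CS_{I_Y}\preceq\CZ^{\otimes Y}\preceq F_\infty(\CZ^{\otimes Y}).
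\]
By \ref{szabo}(ii), $\beta^Y$ is strongly cocycle conjugate to $\beta^Y\otimes\beta^X$.

Under (iii), both actions are thus strongly cocycle conjugate to $\beta^X\otimes\beta^Y$, which gives (i). Under (ii), each action absorbs the other because it absorbs itself, which gives (iii). Finally, (iii) and (iv) are equivalent by \ref{koopman}.
\end{proof}

\begin{defi}\label{cfree}
We call an action on a separable unital \cstar-algebra $A$ \emph{centrally free} if, for every $g\ne1$, the elements $x-g\cdot x$ with $x\in F_\infty(A)$ generate $F_\infty(A)$ as an ideal. In other words, $g$ does not induce the identity on any non-zero quotient of $F_\infty(A)$.
\end{defi}

\begin{theorem}\label{ocneanu}
Let $G$ be a countable amenable group and $A$ a separable, unital, nuclear \cstar-algebra. An action $\alpha:G\curvearrowright A$ absorbs $\beta^G$ if and only if it is equivariantly $\CZ$-stable and centrally free.
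\end{theorem}
\begin{proof}
Every action of $G$ on a set is extensively amenable \cite[2.1]{JMMS}. Write $F=F_\infty(A)$. If $\alpha$ absorbs $\beta^G$, then $F$ contains the simple algebra $\CZ^{\otimes G}$ unitally and equivariantly. Since $G$ acts faithfully on it, $\alpha$ is centrally free. By \ref{absorption}, $\CZ\subset\CS$ maps unitally into $F^G$, so $\alpha$ is equivariantly $\CZ$-stable.

For the converse, consider finite families $b=(b_i)$ of self-adjoint elements in $F$ with $\sum b_i^2=1$. For each of them, $y_b(g)=\sum_ib_i(g\cdot b_i)$ is a contraction. We claim that $\|y_b\|$ can be made arbitrarily small on any finite subset of $G\setminus\{1\}$.

Fix $g\ne1$. The identity
\[
(x-g\cdot x)y=(xy-g\cdot(xy))-(g\cdot x)(y-g\cdot y)
\]
shows that the left ideal generated by the elements $x-g\cdot x$ is two-sided. So it contains $1$, and there are self-adjoint $b_i$ such that $\sum(b_i-g\cdot b_i)^2$ is invertible. After scaling and adding one element, we have $\sum b_i^2=1$, and then $\operatorname{Re}y_b(g)\le1-\delta$ for some $\delta>0$. The family $b'$ consisting of $1/\sqrt2$ and the $b_i/\sqrt2$ has $y_{b'}(g)=(1+y_b(g))/2$. Hence $\|y_{b'}(g)\|^2\le1-\delta/2$.

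By reindexing, which does not increase norms, any two families can be assumed to generate commuting invariant subalgebras. Their pairwise products then form a family whose function $y$ is the product of the two given ones. Iterating this proves the claim.

In $(\CT\otimes A)_\infty\cap(1\otimes A)'$, put $L_{m,g}=\sum_i\ell_{m,i}\otimes g\cdot b_i$. These elements are equivariant in $g$ and satisfy
\[
L_{m,g}^*L_{m',h}=\delta_{mm'}\,1\otimes g\cdot y_b(g^{-1}h),\qquad L_{m,g}+L_{m,g}^*\in(\CS\otimes A)_\infty.
\]
The claim and a diagonal argument thus give a unital equivariant homomorphism
\[
\CS_{\IN\times G}\to(\CS\otimes A)_\infty\cap(1\otimes A)'.
\]
By \ref{StoZ} for a one-point set and equivariant $\CZ$-stability, $\CS$ maps unitally into $F^G$. Since $A$ is nuclear, this yields an equivariant homomorphism $\CS\otimes A\to A_\infty$ with $1\otimes a\mapsto a$. Another diagonal argument gives $\CS_{\IN\times G}\preceq F$. As $G$ is amenable, $\kappa_G$ is weakly contained in the regular representation. So $\CS_{I_G}\preceq F$ by \ref{weak}, and \ref{absorption} applies.
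\end{proof}

\section{Examples}

\begin{example}
By \ref{main-ssa} and \cite[2.1]{JMMS}, the shift on $\CD^{\otimes G}$ is strongly self-absorbing if and only if $G$ is amenable. In that case all shifts $\CD^{\otimes X}$ are strongly self-absorbing. For finite $X$ this is elementary, since $u^{\otimes X}$ is then a fixed unitary.

Actions of finitely generated groups with recurrent Schreier graphs are extensively amenable \cite[Section 4]{JMMS}. This gives many examples for non-amenable groups. On the other hand, there are $G$-sets that are not extensively amenable, although every subgroup has an invariant mean on each of its orbits \cite[Section 6]{JMMS}. Their shifts are not even semi-strongly self-absorbing.
\end{example}

\begin{example}
Let $G$ be free on $a,b$. Choose a decreasing cofinal sequence $N_j$ of finite index normal subgroups with $b\notin N_1$, and let $Y=\bigsqcup_jG/N_j$. Pick $y_j\in G/N_j$. Let $X$ be the same set, with the same action of $b$, but with $a$ precomposed by the involution that exchanges $by_j$ and $y_{j+1}$ for all $j$.

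Then $X$ is transitive. It is recurrent, because only two edges leave each $\bigcup_{i\le j}G/N_i$. Vectors in $\ell^2(G/N_i)$, pulled back to $G/N_j$ and normalized, have vanishing mass near the modified points as $j\to\infty$. So $\ell^2(X)$ weakly contains all representations with finite image, and hence $\kappa_Y$. Conversely, $\kappa_Y$ weakly contains every permutation representation of $G$, since finite partial permutations extend to permutations of finite sets.

By \ref{classification}, $\beta^X$ and $\beta^Y$ are strongly cocycle conjugate. Both are faithful, non-amenable actions on $\CZ$. The first has fixed point algebra $\IC$, whereas the second extends to the profinite completion of $G$.
\end{example}

\begin{example}
Let $\alpha$ be induced by an action of a countable amenable group on a compact metrizable space $\Omega$, of any dimension. By \ref{ocneanu}, the actions $\alpha\otimes\id_\CZ$ and $\alpha\otimes\beta^G$ on $C(\Omega)\otimes\CZ$ are cocycle conjugate if and only if $G\curvearrowright\Omega$ is free. Indeed, for a free action the elements of $C(\Omega)$ witness central freeness of $\alpha\otimes\id_\CZ$. If $g$ fixes a point, evaluation there gives a quotient of the central sequence algebra on which $g$ acts trivially.
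\end{example}

Theorem \ref{main-ssa} holds for every $\CD$, but our proof of \ref{classification} uses the Fredholm module of index one over $\CZ$. For amenable groups and under the UCT, the $KK^G$-theoretic counterpart of the following question is treated in \cite{KN}.

\begin{question}
Let $X$ be extensively amenable and $\CD$ strongly self-absorbing. Is the shift on $\CD^{\otimes X}$ cocycle conjugate to $\id_\CD\otimes\beta^X$?
\end{question}

\begin{thebibliography}{99}
\bibitem{BJ} S.~Baaj, P.~Julg: Th\'eorie bivariante de Kasparov et op\'erateurs non born\'es dans les \cstar-modules hilbertiens. C.~R.~Acad.~Sci.~Paris 296 (1983).
\bibitem{BC} S.~Belinschi, M.~Capitaine: Strong convergence of tensor products of independent G.U.E.\ matrices. arXiv:2205.07695.
\bibitem{CGV} C.-F.~Chen, J.~Garza-Vargas, R.~van Handel: A new approach to strong convergence II. The classical ensembles. arXiv:2412.00593.
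\bibitem{DW} M.~Dadarlat, W.~Winter: On the $KK$-theory of strongly self-absorbing \cstar-algebras. Math.~Scand.~104 (2009).
\bibitem{GS} J.~Gabe, G.~Szab\'o: The dynamical Kirchberg--Phillips theorem. Acta Math.~232 (2024).
\bibitem{Ga1} E.~Gardella: Equivariant $\CZ$-stability for amenable actions. arXiv:2611.00995.
\bibitem{Ga2} E.~Gardella: A classification theorem for amenable, strongly outer actions. arXiv:2612.11494.
\bibitem{GL} E.~Gardella, M.~Lupini: Group amenability and actions on $\CZ$-stable \cstar-algebras. arXiv:1803.06308.
\bibitem{HT} U.~Haagerup, S.~Thorbj{\o}rnsen: A new application of random matrices: $\operatorname{Ext}(C^*_{\mathrm{red}}(F_2))$ is not a group. Ann.~of Math.~162 (2005).
\bibitem{HKT} N.~Higson, G.~Kasparov, J.~Trout: A Bott periodicity theorem for infinite dimensional Euclidean space. Adv.~Math.~135 (1998).
\bibitem{Ji} X.~Jiang: Nonstable $K$-theory for $\CZ$-stable \cstar-algebras. arXiv:math/9707228.
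\bibitem{JS} X.~Jiang, H.~Su: On a simple unital projectionless \cstar-algebra. Amer.~J.~Math.~121 (1999).
\bibitem{JMMS} K.~Juschenko, N.~Matte Bon, N.~Monod, M.~de la Salle: Extensive amenability and an application to interval exchanges. arXiv:1503.04977.
\bibitem{JM} K.~Juschenko, N.~Monod: Cantor systems, piecewise translations and simple amenable groups. Ann.~of Math.~178 (2013).
\bibitem{Ka} G.~Kasparov: Equivariant $KK$-theory and the Novikov conjecture. Invent.~Math.~91 (1988).
\bibitem{KN} J.~Kranz, S.~Nishikawa: Equivariant $KK$-theory of Bernoulli shifts on \cstar-algebras with approximately inner flip. arXiv:2210.00061.
\bibitem{MS} H.~Matui, Y.~Sato: Strict comparison and $\CZ$-absorption of nuclear \cstar-algebras. Acta Math.~209 (2012).
\bibitem{Oc} A.~Ocneanu: Actions of discrete amenable groups on von Neumann algebras. Lecture Notes in Math.~1138, Springer (1985).
\bibitem{OAI} OpenAI: Equivariant Jiang--Su stability for amenable actions in the unital stably finite case. Preprint (2026), github.com/openai/math.
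\bibitem{Oz1} N.~Ozawa: Amenability for unitary groups of simple monotracial \cstar-algebras. arXiv:2307.08267.
\bibitem{Oz2} N.~Ozawa: Proximality and selflessness for group \cstar-algebras. arXiv:2508.07938.
\bibitem{Sc} C.~Schafhauser: A new proof of the Tikuisis--White--Winter theorem. J.~reine angew.~Math.~759 (2020).
\bibitem{Sz1} G.~Szab\'o: Strongly self-absorbing \cstar-dynamical systems. Trans.~Amer.~Math.~Soc.~370 (2018). Corrected version: arXiv:1509.08380.
\bibitem{Sz2} G.~Szab\'o: Equivariant Kirchberg--Phillips-type absorption for amenable group actions. arXiv:1610.05939.
\bibitem{Sz3} G.~Szab\'o: Actions of certain torsion-free elementary amenable groups on strongly self-absorbing \cstar-algebras. arXiv:1807.03020.
\bibitem{ThW} H.~Thiel, W.~Winter: The generator problem for $\CZ$-stable \cstar-algebras. arXiv:1201.3879.
\bibitem{TW} A.~S.~Toms, W.~Winter: Strongly self-absorbing \cstar-algebras. Trans.~Amer.~Math.~Soc.~359 (2007).
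\bibitem{VDN} D.~Voiculescu, K.~Dykema, A.~Nica: Free random variables. CRM Monograph Series 1, Amer.~Math.~Soc.~(1992).
\bibitem{Wi} W.~Winter: Strongly self-absorbing \cstar-algebras are $\CZ$-stable. J.~Noncommut.~Geom.~5 (2011).
\end{thebibliography}

\end{document}
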